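# Photon Spheres and Thermodynamic Topology of Black Holes: An Exact Correspondence from Barrow Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the photon spheres of a family of static black holes are exactly the equilibrium states of that family for the Barrow entropy with deformation parameter δ = 1. The free energy becomes the mass, the temperature becomes the inverse squared impact parameter, and the two winding numbers are equal. This holds in every dimension D ≥ 4 for any mass-independent source in a metric with $g_{tt}g_{rr}=-1$. The total charges obey a sum rule that counts extremal solutions. A stable photon sphere forces a positive heat capacity for every source precisely when the entropy is concave in the volume, which for the Barrow entropy means δ ≤ 1. For rotating Kerr-like metrics the implication survives up to the sharp value δ = √3 − 1, and a version holds in Lovelock and quasi-topological gravity. We also classify the brane-world black hole for all parameters. It has a stable thermodynamic branch if and only if its dark matter parameter satisfies β < −1. This is also exactly when the family contains stable photon spheres, which occur inside the cosmological horizon for an explicit range of negative masses.

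## I. INTRODUCTION

Black holes (BHs) are a natural testing ground for extensions of general relativity. In brane-world (BW) models, our universe is a hypersurface in a higher-dimensional bulk [1], and the bulk adds new terms to the four-dimensional metric. The solution of Ref. [2] contains two parameters of this kind, which imitate a cosmological constant and dark matter.

Such terms change the thermodynamics of a BH. The sign of the heat capacity decides local stability, and its divergences are the Davies points [3]. Both depend on the entropy. Barrow [4] proposed an entropy for a fractal horizon, with a parameter δ that runs from the area law at δ = 0 to a volume law at δ = 1.

Topological methods give a global view of these properties. Wei, Liu and Mann [5, 6] assigned a winding number to each stationary point of the off-shell free energy and classified BHs by the sum $W$. Rotating BHs were treated in Ref. [7], and the role of the temperature curve and its endpoints was studied in Refs. [8, 9]. Light rings and photon spheres carry winding numbers as well [10–13], whose sum we call $Q$.

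Several links between light orbits and thermodynamics are known. The photon sphere radius jumps at a first-order transition [14, 15], and Davies points appear as maxima of the temperature as a function of the orbital frequency [16]. The heat capacity of a Schwarzschild BH in a cavity changes sign when the wall crosses the photon sphere [17–19]. Closest in spirit to our work, Wei and Liu [20] mapped a cuspy shadow formally onto a swallowtail, with celestial coordinates in the roles of temperature and free energy. These results do not relate the winding number of a photon sphere to that of an actual BH state.

Zafar et al. [21] computed both charges for the BW BH with the Barrow entropy at selected parameter values. They found $W=-1$ or $0$, depending mainly on the dark matter parameter, and $Q=-1$ for unit mass. They asked whether a direct correspondence connects the two classifications, and reported that they had not found one.

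In this work we establish that correspondence for a general class of BHs. It starts from two known facts: the cosmological constant only shifts the potential of null geodesics [22], and it is conjugate to the volume [23]. The new step is that a volume-law entropy makes the temperature act as such a shift. The correspondence pairs different members of a family, so it cannot be seen by computing both charges in one spacetime.

This work is organized as follows. Sec. II introduces the metrics and the charges, and Sec. III derives the correspondence. Sec. IV treats general entropies and bounds the photon sphere radius. Sec. V gives the sum rule, Sec. VI classifies the BW BH, and Sec. VII includes rotation. We conclude in Sec. VIII. Higher-curvature gravity is treated in Appendix A.

## II. BLACK HOLE FAMILIES AND THEIR CHARGES: A BRIEF DISCUSSION

We consider the line element

$$
ds^2=-A\,dt^2+\frac{dr^2}{A}+r^2d\Omega_{D-2}^2,\qquad A=\frac{m(r)-M}{\omega\, r^{D-3}},\tag{1}
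$$

where $M$ is the mass and $\omega=(D-2)\Omega_{D-2}/16\pi$, so that $\omega=1/2$ in four dimensions. The function $m$ is smooth on $r>0$ and independent of $M$, and is otherwise arbitrary. A *family* consists of the metrics (1) with one $m$ and all real $M$. This covers Einstein gravity with a cosmological constant, linear or nonlinear electrodynamics at fixed charge and couplings, string clouds and quintessence. The BW BH [2, 21] has $D=4$ and

$$
m(r)=\frac r2\left[1-(\alpha r+\beta)^2\right],\tag{2}
$$

with cosmological parameter α and dark matter parameter β.

The member with $M=m(r)$ has a horizon at $r$. Its Hawking temperature, and the logarithmic slope of that temperature, are

$$
T_H=\frac{m'}{4\pi\omega r^{D-3}},\qquad \gamma\equiv\frac{rT_H'}{T_H}=\frac{rm''}{m'}-(D-3).\tag{3}
$$

We call a horizon with $m'>0$ a *state*, and label it by its radius. For an entropy $S(r)$ with $S'>0$, the conjugate temperature and the heat capacity are

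$$
T_S=\frac{m'}{S'},\qquad C_S=\frac{m'}{T_S'}=\frac{rS'}{\gamma-\delta_S},\qquad \delta_S\equiv\frac{rS''}{S'}-(D-3).\tag{4}
$$

The Barrow entropy of a horizon of fractal dimension $D-2+\delta$ is $S_\delta=\sigma r^{D-2+\delta}$, where $\sigma>0$ is a constant and $0\le\delta\le1$. It has $\delta_S=\delta$, and we write $T_\delta$ and $C_\delta$ for its temperature and heat capacity.

At ensemble temperature $T>0$, the off-shell free energy and its vector field are [5]

$$
\mathcal F_T=m-TS,\qquad \phi=\left(\mathcal F_T',\,-\cot\Theta\csc\Theta\right).\tag{5}
$$

Since $\mathcal F_T'=S'(T_S-T)$, the zeros of φ are the states with $T_S=T$, located at $\Theta=\pi/2$. The second component increases through zero there. An isolated zero therefore has winding number $w=+1$, $-1$ or $0$ according as $\mathcal F_T$ has a minimum, a maximum or neither. The sum of these numbers is $W(T)$.

Null geodesics obey $\dot r^2=E^2-L^2U$, with $U=A/r^2$. A photon sphere is a radius where $U'=0$ and $U>0$, and its impact parameter is $b=U^{-1/2}$. It is stable, marginal or unstable for $U''>0$, $U''=0$ or $U''<0$, respectively. Its charge is the winding number of [12]

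$$
\left(\sqrt A\,\partial_rH,\ \frac{\partial_\theta H}{r}\right),\qquad H=\frac{\sqrt U}{\sin\theta}.\tag{6}
$$

These components are positive multiples of $U'$ and $-\cot\theta\csc\theta$. The same rule for $w$ thus applies, with $U$ in place of $\mathcal F_T$. We define $Q(M)$ as the sum over all static regions of the spacetime of mass $M$.

## III. PHOTON SPHERES AS EQUILIBRIUM STATES THROUGH THE BARROW ENTROPY

In this section we set δ = 1, so that $S_1=\sigma r^{D-1}$. Equations (1) and (5) then give, for all $r$, $M$ and $T$,

$$
\mathcal F_T(r)-M=\omega r^{D-1}\left[U(r)-\frac{\sigma T}{\omega}\right].\tag{7}
$$

The left side and its derivative vanish at $r$ exactly when $r$ is a state of temperature $T$ and free energy $M$. The bracket and its derivative vanish exactly when $r$ is a photon sphere with $b^{-2}=\sigma T/\omega$. The prefactor is positive, so the two conditions are equivalent. Solving them gives

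$$
M=F(r)\equiv m-\frac{rm'}{D-1},\qquad \frac1{b^2}=\frac{4\pi T_H(r)}{(D-1)\,r}.\tag{8}
$$

Both sides of Eq. (7) also have the same sign near $r$. Hence $\mathcal F_T$ has a minimum, a maximum or neither exactly when $U$ does. This proves our main result.

***Correspondence.*** *The photon spheres of all members of a family (1) are in bijection with its states. The state of radius $r$ corresponds to the photon sphere of radius $r$ in the spacetime whose mass is the δ = 1 free energy $F(r)$. Whenever the two zeros are isolated, degenerate or not, their winding numbers at δ = 1 are equal.*

At a state we have $\mathcal F_T''=S_1'T_1'$ and $rT_1'=(\gamma-1)T_1$. Differentiating Eq. (7) twice gives

$$
U''=\frac{(D-1)(\gamma-1)}{b^2r^2},\qquad \lambda^2=\frac{(D-1)\,r^2}{2b^4}\,(1-\gamma),\tag{9}
$$

where $\lambda^2=-r^4U''/2b^2$ is the squared Lyapunov exponent [24]. Thus *a family contains a stable photon sphere if and only if $T_H/r$ increases somewhere along its states.* We will also need the identities

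$$
U'=\frac{(D-1)\,[M-F(r)]}{\omega r^D},\qquad F'=-S_1T_1',\tag{10}
$$

which hold at every radius.

For the four-dimensional Schwarzschild family, $m=r/2$ and $\gamma=-1$. Equations (8) and (9) return the familiar values $r=3M$, $b^2=27M^2$ and $\lambda=1/b$. Table I summarizes the correspondence.

**TABLE I.** Thermodynamics at δ = 1 and photon spheres.

| Thermodynamics | Null geodesics |
|---|---|
| horizon radius | photon sphere radius |
| free energy $F$ | mass $M$ |
| temperature $T_1$ | $\omega/(\sigma b^2)$ |
| $C_1>0$, $w=+1$ | stable, $w=+1$ |
| $C_1<0$, $w=-1$ | unstable, $w=-1$ |
| Davies point | marginal photon sphere |

Equation (7) also distinguishes local from global stability. If the state is a global minimum of $\mathcal F_T$, then $U\ge b^{-2}$ everywhere, and the corresponding spacetime has no horizon. Therefore, *a stable photon sphere of a BH always corresponds to a state that is only metastable.* Indeed, if $r_h$ is a horizon of that BH, then $\mathcal F_T(r_h)=M-TS_1(r_h)<M$.

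## IV. THERMAL STABILITY AND STABLE PHOTON SPHERES

We now allow any entropy with $S'>0$, and compare the state and the photon sphere of the same radius. By Eqs. (4) and (9),

$$
\operatorname{sgn}\frac1{C_S}=\operatorname{sgn}(\gamma-\delta_S),\qquad \operatorname{sgn}U''=\operatorname{sgn}(\gamma-1).\tag{11}
$$

At a given radius, γ can take any real value for a suitable $m$ with $m'>0$. The implication from $\gamma>1$ to $\gamma>\delta_S$ therefore holds for all families exactly when $\delta_S\le1$ everywhere. This says that $S'/r^{D-2}$ is nonincreasing, that is, $S$ is a concave function of the volume $V\propto r^{D-1}$. The two signs in Eq. (11) agree for all families exactly when $\delta_S\equiv1$. We conclude the following.

*A stable photon sphere implies $C_S>0$ for every family if and only if $S$ is concave in $V$. The two winding numbers agree for every family if and only if $S$ is an affine function of $V$.*

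The concave class contains the Bekenstein–Hawking entropy, the Rényi entropy with positive parameter, and the whole Barrow range. Barrow's upper limit δ = 1 is the exact point beyond which the implication fails for power laws.

This result constrains the exterior of a single BH. Let $r_h$ be a state, and let $(r_h,r_c)$ be the static region outside it, with $r_c\le\infty$. Fix δ < 1, and suppose that no state with radius in this region is thermally stable, so that $\gamma\le\delta$ for all of them. By Eq. (9), every photon sphere in the region is a strict maximum of $U$. Two maxima would enclose a minimum, so there is at most one photon sphere $r_{\rm ph}$. There is exactly one if $U\to0$ at $r_c$, as in the asymptotically flat and de Sitter (dS) cases.

Next, move inward from $r_{\rm ph}$. While $T_\delta$ is positive it cannot decrease, so $T_\delta\ge T_\delta(r_{\rm ph})>0$ on all of $[r_h,r_{\rm ph}]$. Integrating $m'=T_\delta S_\delta'$ gives

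$$
m(r_{\rm ph})-M\ \ge\ T_\delta(r_{\rm ph})\left[S_\delta(r_{\rm ph})-S_\delta(r_h)\right].\tag{12}
$$

By Eq. (8), the left side equals $(D-2+\delta)T_\delta S_\delta/(D-1)$, evaluated at $r_{\rm ph}$. Rearranging yields

$$
r_{\rm ph}\le\left(\frac{D-1}{1-\delta}\right)^{1/(D-2+\delta)}r_h .\tag{13}
$$

Equality holds when $T_\delta$ is constant on the interval, so the bound is sharp.

For the area law in four dimensions, Eq. (13) reads $r_{\rm ph}\le\sqrt3\,r_h$. Hence *a second photon sphere, or one beyond $\sqrt3\,r_h$, proves that the family contains a larger state with positive Bekenstein–Hawking heat capacity.*

## V. TOPOLOGICAL INTERPRETATION: A SUM RULE

The charge $W$ counts states at fixed temperature, whereas $Q$ counts states at fixed δ = 1 free energy. The totals can therefore differ, and we now compute their difference for an arbitrary entropy with $S'>0$.

Assume that $m'$, $T_S-T$ and $F-M$ have finitely many zeros, all simple. The zeros $r_e$ of $m'$ are the extremal solutions. Their masses are $M_e=m(r_e)=F(r_e)$, and we take $M\ne M_e$. Set $\epsilon_e=+1$ at a minimum of $m$, which is a cold BH, and $\epsilon_e=-1$ at a maximum, which is a Nariai solution. Let $[P]$ equal 1 if the statement $P$ is true and 0 otherwise, and define

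$$
N(M)=\sum_e\epsilon_e\,[M>M_e],\qquad \chi(r)=[T_S>T]-[m'>0]\,[M>F].\tag{14}
$$

The function χ is piecewise constant. As $r$ increases, its jumps come from three sources:

1. At a state with $T_S=T$, the first term jumps by the thermodynamic winding number.
2. At a zero of $F-M$ with $m'>0$, Eqs. (8) and (10) show that there is a photon sphere. The second term contributes minus its winding number.
3. At $r_e$, the second term contributes $-\epsilon_e[M>M_e]$.

Adding all the jumps gives the sum rule

$$
\boxed{\,W(T)=Q(M)+N(M)+\chi_\infty-\chi_0\,}\tag{15}
$$

where $\chi_0$ and $\chi_\infty$ are the values of χ near $r=0$ and $r=\infty$.

The end terms follow from the asymptotics of $m$. For the Barrow entropy they are as follows:

- They vanish wherever $m'<0$, as at a charged center or at dS infinity.
- At a Schwarzschild-like center, $T_\delta\to\infty$ and $F\to0$, so $\chi_0=[M<0]$.
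- At the infinity of the Schwarzschild and Reissner–Nordström (RN) families, $T_\delta\to0$ and $F\to\infty$, so $\chi_\infty=0$.
- For their anti-de Sitter (AdS) versions with δ < 1, both $T_\delta$ and $F$ diverge, so $\chi_\infty=1$.

When the end terms vanish, *$W-Q$ is the signed number of extremal solutions lighter than $M$.* Table II shows how the common value $Q=-1$ of Ref. [12] produces the different known values of $W$ [5, 6].

**TABLE II.** The sum rule for non-extremal BHs with δ = 0.

| Family | $Q$ | $N$ | $\chi_\infty-\chi_0$ | $W$ |
|---|---|---|---|---|
| Schwarzschild | −1 | 0 | 0 | −1 |
| RN | −1 | 1 | 0 | 0 |
| Schwarzschild–AdS | −1 | 0 | 1 | 0 |
| RN–AdS | −1 | 1 | 1 | +1 |

## VI. CLASSIFICATION OF THE BRANE-WORLD BLACK HOLE

We apply these results to Eq. (2) with α ≠ 0. The metric is invariant under $(\alpha,\beta)\to(-\alpha,-\beta)$, so we take α > 0 and put $x=\alpha r$. Then

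$$
2m'=1-\beta^2-4\beta x-3x^2,\qquad 3\alpha F=(1-\beta^2)x-\beta x^2 .\tag{16}
$$

The zeros of $m'$ and the corresponding masses are

$$
x_\pm=\frac{-2\beta\pm\sqrt{\beta^2+3}}3,\qquad M_\pm=\frac{\beta^3-9\beta\pm(\beta^2+3)^{3/2}}{27\alpha}.\tag{17}
$$

Equation (3) gives $\gamma-\delta=-P_\delta/2m'$, where

$$
P_\delta(x)=(1+\delta)(1-\beta^2)-4\beta\delta x+3(1-\delta)x^2 .\tag{18}
$$

There are three cases.

### Case I: β ≥ 1

Here $m'<0$ for all $r>0$. There are no states, and hence no photon spheres for any mass.

### Case II: −1 ≤ β < 1

The states fill $0<x<x_+$. For β ≤ 0, the terms of $P_\delta$ are nonnegative and do not all vanish. For β > 0, we write

$$
P_\delta=2(1+\delta)m'+4\beta x+6x^2>0 .
$$

Thus $C_\delta<0$ for every δ, and there is no Davies point.

The temperature falls from infinity to zero, so $W=-1$ for every $T>0$. The only exception is $(\beta,\delta)=(-1,0)$. There $T_H=\alpha(4-3x)/4\pi$, so $W=-1$ for $T<\alpha/\pi$, and no state exists at higher temperature.

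By Eq. (10), $F$ increases from 0 to $M_+$. There is exactly one photon sphere for $0<M<M_+$, which is unstable, and none for other masses.

For β = −1, Eqs. (2) and (16) give $r_{\rm ph}^2/r_h^2=3(1-\alpha r_h/2)$. Small BW BHs therefore approach the bound $r_{\rm ph}\le\sqrt3\,r_h$ of Sec. IV.

### Case III: β < −1

The states fill $0<x_-<x<x_+$, and the temperature vanishes at both ends. The polynomial $P_\delta$ is negative at $x=0$ and strictly increasing for $x>0$. Its only positive zero is

$$
x_\delta=\frac{(1+\delta)(\beta^2-1)}{2|\beta|\delta+\sqrt{4\beta^2\delta^2+3(1-\delta^2)(\beta^2-1)}},\tag{19}
$$

which lies in $(x_-,x_+)$ by Rolle's theorem. There is thus exactly one Davies point for every $0\le\delta\le1$. Below the maximal temperature there are two states, with $w=+1$ and $w=-1$, and above it there are none. Hence $W=0$.

The δ = 1 Davies point is $x_1=(\beta^2-1)/2|\beta|$. On $(x_-,x_1)$, the function $F$ decreases from $M_-$ to

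$$
M_*=-\frac{(\beta^2-1)^2}{12\,\alpha|\beta|},\tag{20}
$$

and it then increases to $M_+$. Since $m$ starts at zero and decreases up to $x_-$, we have $M_*<M_-<0$.

For $M_-<M<M_+$ there is one photon sphere, and it is unstable. For $M_*<M<M_-$ there is a stable and an unstable one, so $Q=0$. In this second range, $A$ is positive from the singular center to a cosmological horizon, and both photon spheres lie inside that horizon.

An exact example is α = 1, β = −2, $M=-1/3$. The equation $F=M$ becomes $2r^2-3r+1=0$. It gives a stable photon sphere at $r=1/2$ with $b^2=3$, and an unstable one at $r=1$ with $b^2=3/2$.

**TABLE III.** Classification of the BW family for α > 0 and $0\le\delta\le1$. The exception at $(\beta,\delta)=(-1,0)$ is described in Case II.

| β | Davies points | $W$ | Mass range | Photon sphere charges | $Q$ |
|---|---|---|---|---|---|
| β ≥ 1 | none | no states | all $M$ | none | 0 |
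| −1 ≤ β < 1 | none | −1 | $0<M<M_+$ | −1 | −1 |
| β < −1 | one | 0 | $M_-<M<M_+$ | −1 | −1 |
| β < −1 | one | 0 | $M_*<M<M_-$ | +1, −1 | 0 |

Table III agrees with Eq. (15) and contains all the values of $W$ tabulated in Ref. [21]. It shows that *the family has a thermally stable branch exactly when it contains stable photon spheres, namely for β < −1.*

It also corrects two conclusions of Ref. [21]. First, the divergence of the heat capacity is not caused by the Barrow deformation. Its existence is decided by β alone, and it is present at δ = 0 and δ = 1 as well. Second, stable photon spheres are absent for every $M>0$, but the cosmological horizon does not exclude them in general. They occur for the naked singularities with $M_*<M<M_-$.

## VII. ROTATING BLACK HOLES

In this section we set $D=4$ and consider the Kerr-like metrics of Gürses and Gürsey [25],

$$
ds^2=-\frac\Delta\Sigma\,(dt-a\sin^2\theta\,d\varphi)^2+\frac\Sigma\Delta\,dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}\Sigma\left[(r^2+a^2)d\varphi-a\,dt\right]^2 .\tag{21}
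$$

Here $a\neq0$, $M>0$, $\Sigma=r^2+a^2\cos^2\theta$, and

$$
\Delta=2r\,[m_a(r)-M],\qquad m_a=m+\frac{a^2}{2r}.\tag{22}
$$

The null geodesic equations separate as in the Kerr metric [26]. With $Z=a^2E-aL$,

$$
\Sigma^2\dot r^2=R\equiv(Er^2+Z)^2-K\Delta,\qquad \Sigma^2\dot\theta^2=K-\left(aE\sin\theta-\frac L{\sin\theta}\right)^2.\tag{23}
$$

A spherical photon orbit has $R=R'=0$ at a radius with Δ > 0. It has $K>0$, since $K=0$ would force $E=L=0$ and a vanishing momentum. The orbit is stable if $R''<0$ and marginal if $R''=0$. Such orbits are responsible for cusps in the shadow [20, 27].

The analogue of Eq. (7) is

$$
-\frac R{2Kr}=m_a-M-Y,\qquad Y=\frac{(Er^2+Z)^2}{2Kr}.\tag{24}
$$

On the orbit, therefore, $m_a'=Y'$ and $rm_a''=rY''-R''/2K$, where

$$
2Kr^2Y'=3E^2r^4+2EZr^2-Z^2,\qquad 2Kr^3Y''=6E^2r^4+2Z^2 .\tag{25}
$$

The combination $rY''-\sqrt3\,Y'$ is a perfect square. With $s_0=2\sqrt3-3$, we obtain

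$$
rm_a''-\sqrt3\,m_a'=-\frac{R''}{2K}+\frac{2+\sqrt3}{2Kr^2}\left(Z-s_0Er^2\right)^2 .\tag{26}
$$

Suppose that the orbit is stable or marginal and that $m_a'>0$ at its radius. Then

$$
\kappa\equiv\frac{rm_a''}{m_a'}\ge\sqrt3 .\tag{27}
$$

Now consider the state with the same $a$ whose horizon lies at this radius. Its mass is $m_a(r)>M>0$, and its entropy is $S_\delta=[\pi(r^2+a^2)]^{1+\delta/2}$. We test its stability in two ways.

First, the thermodynamic topology of rotating BHs is defined by $\mathcal F_T=m_a-TS_\delta$ at fixed $a$ [7]. The winding number is the sign of

$$
r\frac d{dr}\ln\frac{m_a'}{S_\delta'}=\kappa-1-\frac{\delta r^2}{r^2+a^2}.\tag{28}
$$

Second, we hold the angular momentum $J=am_a$ fixed. We define $C_J=(\partial m_a/\partial T_\delta)_J$, using the temperature

$$
T_\delta=T_H\frac{dS_0}{dS_\delta}\propto\frac{rm_a'}{(r^2+a^2)^{1+\delta/2}} .
$$

Differentiating $J^2=a^2m_a^2$ gives

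$$
\left.\frac{d(a^2)}{dr}\right|_J=-\frac{2ra^2m_a'}{rm_a+a^2},\qquad \left.\frac{dm_a}{dr}\right|_J=\frac{rm_am_a'}{rm_a+a^2}>0 .\tag{29}
$$

Hence $1/C_J$ has the sign of

$$
r\left.\frac{d\ln T_\delta}{dr}\right|_J=\kappa+1-\frac{(2+\delta)r^2}{r^2+a^2}+\frac{a^2}{rm_a+a^2}\left[1+\frac{(2+\delta)r^2m_a'}{r^2+a^2}\right].\tag{30}
$$

By Eq. (27), both (28) and (30) are positive for $0\le\delta\le\sqrt3-1$.

To see that this range cannot be enlarged, take $M=E=1$, $Z=s_0$ and $K=s_0^2/a^2$. Then $K=(aE-L)^2$, so the motion can be taken to be equatorial. Near $r=1$ choose

$$
m_a=M+Y+a^4(r-1)^2 .\tag{31}
$$

At $r=1$, both $Y$ and $Y'$ are positive constants times $a^2$. For small $a$, we can extend $m_a$ with $m_a'>0$ to all $r\ge1/2$, so that $m_a(1/2)=M$ and $m_a$ takes its Kerr form at large $r$. The result is an asymptotically flat BH, on which we impose no energy condition.

By Eq. (24), $R=-2Ka^4r(r-1)^2$ near $r=1$, so this BH has a stable orbit there. Equation (26) gives $\kappa=\sqrt3+O(a^2)$. As $a\to0$, both (28) and (30) tend to $\sqrt3-1-\delta$, which is negative for $\delta>\sqrt3-1$. We have thus shown the following.

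*Let a metric (21) have a stable or marginal spherical photon orbit at a radius where $m_a'>0$. For $0\le\delta\le\sqrt3-1$, the state of that radius has $w=+1$ and $C_J>0$. For every larger δ, both conclusions fail in some family.*

The condition $m_a'>0$ can be dropped for an asymptotically flat BH if we only ask for some larger state with $w=+1$. If $m_a'\le0$ at the orbit, then $m_a'/S_\delta'$ rises from zero beyond the last zero of $m_a'$, which provides such a state. Consequently, if no larger state with the same $a$ has $w=+1$ for the area law, every spherical photon orbit outside the horizon is unstable.

## VIII. CONCLUSIONS

In this paper we answered the question of Ref. [21] for all metrics of the form (1). Their photon spheres are the equilibrium states of the δ = 1 Barrow ensemble, with equal winding numbers. Up to an affine change, no other entropy has this property for all families. For any entropy, the totals $W$ and $Q$ are related by the sum rule (15).

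The correspondence also has consequences that do not require a fractal horizon. With the ordinary area law, a stable photon sphere implies a thermally stable state, and the absence of such states forces a unique photon sphere obeying the bound (13). The first implication extends to rotating Kerr-like metrics, with the sharp limit δ = √3 − 1, and to the theories of Appendix A. For the BW BH, both kinds of stability appear at the same threshold, β = −1.

Our arguments use the fact that the source does not change with the mass. They do not cover hairy BHs whose matter profile depends on $M$, or photons that follow an effective metric. It remains open whether a similar relation holds in those cases.

## APPENDIX A: LOVELOCK AND QUASI-TOPOLOGICAL GRAVITY

In these theories $A=1-r^2\psi$ is not affine in the mass. The field equation is [28, 29]

$$
\frac d{dr}\left[r^{D-1}h(\psi)\right]=r^{D-2}\varrho .\tag{A1}
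$$

The function $h$ encodes the gravitational couplings, and we work on a branch with $h_\psi>0$. The source ϱ is proportional to the energy density of a linear or nonlinear electric field of charge $q$, and depends only on $q/r^{D-2}$. The null energy condition reads $\nu\equiv-r\,d\varrho/dr\ge0$.

Define

$$
G(\psi,\varrho)=\frac{(D-1)h-\varrho}{2h_\psi}.
$$

Equation (A1) becomes $r\psi'=-2G$. Since $U=r^{-2}-\psi$, we have $rU'=2(G-r^{-2})$. At a photon sphere,

$$
G=\frac1{r^2},\qquad \frac1{b^2}=G-\psi,\qquad r^2U''=4G\,(1-G_\psi)+\frac\nu{h_\psi}.\tag{A2}
$$

Assume that $A<1$ there, so that ψ > 0. We pair the photon sphere with the solution that has a horizon at $r_h=\psi^{-1/2}$ and charge $q_h=q\,(r_h/r)^{D-2}$. This horizon has the same values of ψ, ϱ and ν as the photon sphere. From $4\pi T_H=r_h^2U'(r_h)$ we obtain

$$
\frac{2\pi T_H}{r_h}=G-\psi=\frac1{b^2},\qquad \frac1{r^2}=\frac1{r_h^2}+\frac1{b^2}.\tag{A3}
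$$

Now vary $r_h$ at fixed $q_h$, with $\psi=r_h^{-2}$ and $\gamma=d\ln T_H/d\ln r_h$. Differentiating $2\pi T_H/r_h=G-\psi$ gives

$$
\frac{2(\gamma-1)}{b^2}=4\psi\,(1-G_\psi)+\frac\nu{h_\psi}=(1-A)\,r^2U''+A\,\frac\nu{h_\psi}.\tag{A4}
$$

In the last step we used Eq. (A2) and $\psi/G=1-A$, with $A$ and $U''$ evaluated at the photon sphere. The mass increases along the states, because Eq. (A1) gives

$$
\frac{dM}{dr_h}=2\omega r_h^{D-2}h_\psi\,(G-\psi)>0 .
$$

Therefore, *under the null energy condition, a stable photon sphere with $A<1$ implies γ > 1, and hence a positive heat capacity, for the paired state.*

In vacuum ν = 0, so $U''$ and $\gamma-1$ have the same sign. Moreover, every state has $G>\psi>0$ and arises from the photon sphere at $r=G^{-1/2}$ in the member of mass $\omega r^{D-1}h(\psi)$. The pairing is then a bijection, and the criterion of Sec. III holds for photon spheres with $A<1$: a stable one exists if and only if $T_H/r_h$ increases somewhere along the states.
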